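\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sm}{\Psi_c^{-\infty}}
\newcommand{\Cs}{\overline{\Psi_c^{-\infty}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

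\title{Optimal smoothing on multiply foliated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J40 (primary); 35S30, 22E30, 43A85 (secondary)}
\keywords{Foliation algebras; longitudinal operators; H\"ormander's condition; Radon transforms}

\begin{abstract}
Yuncken proved that a product of longitudinal smoothing operators along a locally homogeneous family of foliations lies in the $C^*$-algebra of the foliation $\cF$ which they generate. We replace local homogeneity by a bracket condition along chains of leafwise paths, and show that if brackets of length $m$ suffice, then the product gains $1/(2(m-1))$ derivatives along $\cF$. The exponent is optimal for every $m$, and the condition is necessary for any gain. It is automatic for two generating foliations, and for any number of real-analytic ones. For three smooth foliations, H\"ormander's condition alone does not make the product compact. As an application we obtain a rate for the essential orthogonality of isotypical subspaces in representations of compact Lie groups.
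\end{abstract}

\maketitle

\section{Introduction}

The flag manifold of a semisimple group carries several natural fibrations, and its equivariant index theory requires one to multiply longitudinal operators belonging to different ones. The guiding principle is that smoothing along each of several foliations should produce some smoothing along their Lie brackets too.

Let $\cF_1,\dots,\cF_r$ be smooth foliations of a manifold $\cX$, all tangent to a foliation $\cF$. They \emph{generate} $\cF$ if the iterated brackets of their tangent vector fields span $T\cF$ at every point. When $T\cF=T\cX$, this is H\"ormander's condition. Write $\Sm(\cF)$ for the compactly supported longitudinal smoothing operators on $L^2\cX$, and $\Cs(\cF)$ for their norm closure. Extending his work on flag varieties \cite{Y1}, Yuncken \cite{Y2} proved that
\begin{equation}\label{eq:incl}
 \Cs(\cF_1)\cdots\Cs(\cF_r)\subseteq\Cs(\cF)
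\end{equation}
for generating families which are \emph{locally homogeneous}, that is, locally modelled on coset foliations of a Lie group. In this paper we determine what should replace homogeneity, and how much smoothing takes place.

\bigskip

The relevant condition involves brackets between foliations which have been carried to a common point.

\begin{definition}\label{def:step}
A \emph{chain} is a sequence $z=(\gamma_1,\dots,\gamma_r)$, where $\gamma_j$ is an arrow from $x_j$ to $x_{j-1}$ in the holonomy groupoid of $\cF_j$. Choose a diffeomorphism $g_j$, a product of flows of compactly supported vector fields tangent to $\cF_j$, which moves $x_j$ along a path representing $\gamma_j$. Put $\cF_j^z=(g_{j+1}\cdots g_r)^*\cF_j$. The \emph{step} of $z$ is the least $m\le\infty$ such that the brackets of length at most $m$ of vector fields tangent to $\cF_1^z,\dots,\cF_r^z$ span $T_{x_r}\cF$.
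\end{definition}

The step does not depend on the choices (Lemma \ref{lem:step}). We say that an operator with compactly supported kernel \emph{gains $s$ derivatives along $\cF$} if it is bounded from $L^2$ to the $L^2$-Sobolev space of order $s$ in the leaf variables of $\cF$.

\begin{theorem}\label{thm:main}
Let $K_j\in\Sm(\cF_j)$ and $m\ge2$. Suppose that every chain with $\gamma_j\in\supp K_j$ for all $j$ has step at most $m$. Then $K_1\cdots K_r$ gains
\[
 \frac1{2(m-1)}
\]
derivatives along $\cF$, and belongs to $\Cs(\cF)$. In particular, \eqref{eq:incl} holds whenever every chain has finite step.
\end{theorem}

Neither the exponent nor the hypothesis of this estimate can be improved.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $m\ge2$ there is a locally homogeneous pair of foliations, all of whose chains have step $m$, and a product $K_1K_2$ which gains no more than $1/(2(m-1))$ derivatives.
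\item If a chain has infinite step, there are operators $K_j$, supported arbitrarily near $\gamma_j$, whose product gains no positive number of derivatives.
\end{enumerate}
\end{theorem}

One might hope simply to delete local homogeneity from Yuncken's theorem. The next result says how far this is possible.

\begin{theorem}\label{thm:when}
Suppose that $\cF_1,\dots,\cF_r$ generate $\cF$.
\begin{enumerate}
\item If $r=2$, or if the family is real-analytic or locally homogeneous, then every chain has finite step, and so \eqref{eq:incl} holds.
\item In general, all chains in a neighbourhood of the constant chains have finite step.
\item Nevertheless \eqref{eq:incl} can fail for $r=3$. There are three smooth circle fibrations of the $2$-torus whose tangent lines span every tangent plane, such that no product $\Sm(\cF_{j_1})\cdots\Sm(\cF_{j_n})$ consists of compact operators.
\end{enumerate}
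\end{theorem}

Longitudinal pseudodifferential operators of negative order along $\cF_j$ lie in $\Cs(\cF_j)$, so we have the following consequence.

\begin{corollary}
Let $\cF_1,\dots,\cF_r$ satisfy H\"ormander's condition, and suppose that $r=2$ or that the foliations are real-analytic. If $A_j\in\Psi_c^{-1}(\cF_j)$, then $A_1\cdots A_r$ is compact.
\end{corollary}

For a pair of one-dimensional foliations the method finds the critical exponent of each individual example (Theorem \ref{thm:lines}). It also gives a power rate in Yuncken's theorem on essentially orthotypical subgroups (Theorem \ref{thm:groups}).

\bigskip

The product $K_1\cdots K_r$ is a generalized Radon transform, and the closest earlier estimates come from that subject. Christ, Nagel, Stein and Wainger \cite{CNSW} showed that H\"ormander's condition on a double fibration is equivalent to smoothing of \emph{some} positive order. When $T\cF=T\cX$, their theorem and Lemma \ref{lem:step} already give the qualitative content of Theorems \ref{thm:main} and \ref{thm:sharp}(2). Sharp exponents for curves in the plane go back to Seeger \cite{S1,S2} and Phong and Stein \cite{PS}. In higher dimensions, sharp bounds are known for folds, cusps and certain other singularities of low order \cite{GS1,Co,GS2}; see the survey \cite{GS3}. Propositions \ref{prop:two} and \ref{prop:one} below give, for pairs of vector fields, the exponents expected in that theory for two-sided and one-sided singularities of arbitrary order. We know of no earlier proof of these, even with a loss of $\eps$.

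Several ingredients are borrowed. Decomposition by the sizes of successive brackets is in the spirit of \cite{S1,S2}, and the reduction of a one-sided estimate to a two-sided one is due to Greenleaf and Seeger \cite{GS1,GS2}. We lift to nilpotent groups as Rothschild and Stein do \cite{RS}, and quantize symbols as in \cite{NV}. Our test sets are modelled on the two-parameter balls of Tao and Wright \cite{TW}. The main new ingredient is the induction on scales in Proposition \ref{prop:nil}.

\bigskip

Section \ref{sec:chains} puts products into local form. Section \ref{sec:nil} contains the basic estimate, for representations of nilpotent groups. In Section \ref{sec:vf} we transfer it to vector fields and remove its loss of $\eps$ in the critical case. Theorems \ref{thm:main} and \ref{thm:when} are proved in Section \ref{sec:products}. Section \ref{sec:sharp} treats lower bounds, and Section \ref{sec:groups} treats compact groups.

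\subsection{Notation}

We work with two finite sets of generators $X=\{X_i\}$ and $Y=\{Y_j\}$. A \emph{bracket} of length $|W|=d\ge1$ is an expression $W=[S_1,[S_2,\dots,S_d]]$ in the generators. Its \emph{bidegree} $(k,l)$ counts the $X$'s and the $Y$'s. The \emph{Newton distance} of a set $\cN$ of brackets of length at least two is the least $\kappa$ such that some convex combination of their bidegrees has both coordinates at most $\kappa$. Thus $\kappa\ge1$, and
\begin{equation}\label{eq:newton}
 \max_{W\in\cN}a^kb^l\ge(ab)^\kappa\qquad(0<a,b\le1).
\end{equation}

Vector fields act on $L^2$ as Lie derivatives of half-densities, so their flows $e^{tV}$ are unitary. In all estimates, the vectors, operators and scales range over a family, and implied constants are uniform over that family. The number of generators, the set $\cN$ and all exponents are fixed.

\section{Longitudinal operators and chains}\label{sec:chains}

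As in \cite{Y2}, an element of $\Sm(\cF_j)$ is given by a smooth compactly supported kernel on the holonomy groupoid of $\cF_j$. Its value on $u$ at $x$ is the integral, over arrows ending at $x$, of the kernel times the value of $u$ at the initial point. By $\supp K_j$ we mean the support of the kernel. If the groupoid is not Hausdorff, we write the kernel as a finite sum of functions compactly supported in charts, and take the union of their supports.

The chains form a manifold $\mathcal Z$, with submersions $p(z)=x_0$ and $q(z)=x_r$ to $\cX$. We have
\begin{equation}\label{eq:radon}
 \ip{K_1\cdots K_rf,f'}=\int_{\mathcal Z}\psi\,(f\circ q)\,\overline{(f'\circ p)},
\end{equation}
where $\psi$ is a smooth density supported on the chains with $\gamma_j\in\supp K_j$.

Fix a chain $z$. List local frames for $T\cF_1^z,\dots,T\cF_r^z$ near $x_r$, in this order, as $V_1,\dots,V_D$. Put $g=g_1\cdots g_r$ and $\Gamma_t=e^{t_1V_1}\circ\dots\circ e^{t_DV_D}$. A neighbourhood of $(0,x_r)$ in $\RR^D\times\cX$ is then a chart for $\mathcal Z$ at $z$, in which
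\[
 q(t,y)=y,\qquad p(t,y)=g\Gamma_t(y).
\]
The fibres of $p$ and $q$ have the respective frames
\begin{equation}\label{eq:frames}
 X_i=\partial_{t_i}-U_i(t),\qquad Y_i=\partial_{t_i},
\end{equation}
where $U_i(t)=(e^{t_{i+1}V_{i+1}}\circ\dots\circ e^{t_DV_D})^*V_i$. The $X_i$ commute with one another, being coordinate vector fields in the chart $(t,\Gamma_ty)$. So do the $Y_i$.

\begin{lemma}\label{lem:step}
The step of $z$ is the least $m$ such that the brackets of length at most $m$ in the vector fields \eqref{eq:frames} span $\RR^D\oplus T_{x_r}\cF$ at $z$. Hence the step is independent of choices and is upper semicontinuous on $\mathcal Z$.
\end{lemma}

\begin{proof}
We may replace the generators by the $\partial_{t_i}$ and the $U_i$. At $t=0$, brackets of the $U_i$ alone become the corresponding brackets of the $V_i$. Any other bracket of length $d\ge2$ is a linear combination of commutators of fields $\partial_t^\alpha U_i$, with $\sum(|\alpha|+1)=d$. By Taylor expansion of the flows, $\partial_t^\alpha U_i(0)$ is a linear combination of brackets of length $|\alpha|+1$ in the $V_i$. This proves the first statement. It expresses the step in terms of $\ker dp$, $\ker dq$ and $dq^{-1}(T\cF)$, and the second follows.
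\end{proof}

\section{Almost invariant vectors for nilpotent groups}\label{sec:nil}

Let $\cA$ be a finite set of skew-symmetric operators with a common invariant domain. We write $w\in O(\cA)$ if
\[
 \|A_1\cdots A_nw\|\lesssim_n1\qquad\text{for all }n\ge0\text{ and }A_1,\dots,A_n\in\cA.
\]
We write $w\in\theta\,O(\cA)$ if $\theta^{-1}w\in O(\cA)$. For instance, $w\in O((A-ic)/\omega)$ says that $A$ is equal to $ic$ on $w$, up to an error of size $\omega$.

\begin{lemma}\label{lem:hilbert}
\begin{enumerate}
\item If $w\in O(\cA)$ and $\|w\|\lesssim\theta\le1$, then $w\in\theta^{1-\eps}O(\cA)$ for every $\eps>0$.
\item If $w\in O((A-ic)/\omega)$ and $w'\in O((A-ic')/\omega')$, then for every $n$,
\[
 |\ip{w,w'}|\lesssim\big((\omega+\omega')/|c-c'|\big)^n.
\]
\item If $S$ is skew-adjoint, $v\in O(S)$ and $0<t_0\le1$, then for any $w$,
\[
 |\ip{w,v}|^2\lesssim t_0^{-1}\int_{-t_0}^{t_0}|\ip{e^{tS}w,w}|\,dt.
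\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), iterate $\|Mw\|^2\le\|M^*Mw\|\,\|w\|$ for a monomial $M$. For (2), expand the $n$th power of $i(c'-c)=(A-ic)-(A-ic')$. For (3), let $E_j$ be the spectral projection of $-iS$ on $[j/t_0,(j+1)/t_0)$. Then
\[
 \|E_jw\|^2\lesssim\Big\|t_0^{-1}\int_0^{t_0}e^{-ijt/t_0}e^{tS}w\,dt\Big\|^2\le t_0^{-1}\int_{-t_0}^{t_0}|\ip{e^{tS}w,w}|\,dt,
\]
while $\sum_j\|E_jv\|\lesssim\|v\|+\|Sv\|$ by Cauchy--Schwarz.
\end{proof}

Let $\mathfrak g$ be the free nilpotent Lie algebra of step $N$ on $X\cup Y$, and let $\pi$ be a unitary representation of its simply connected group $G$. We let $\mathfrak g$ act on the smooth vectors. Fix $\eta>0$ and a finite set $\cN$ of brackets of length at least two, with Newton distance $\kappa$. Let $R\ge1$, and for $W\in\cN$ let $e_W$ and $\varpi_W$ be real numbers with
\[
 |e_W|\ge R,\qquad 0<\varpi_W\le R^{-\eta}|e_W|.
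\]
The following condition says that each $W\in\cN$ is large and nearly constant on $u$:
\begin{equation}\label{eq:E}
 u\in O\Big(\Big\{\frac{W-ie_W}{\varpi_W}\Big\}\cup\Big\{\frac{W'}{\varpi_W}:|W|<|W'|\le N\Big\}\Big)\quad\text{for each }W\in\cN.
\end{equation}

\begin{proposition}\label{prop:nil}
If $v\in O(X)$, and $u\in O(Y)$ satisfies \eqref{eq:E}, then $|\ip{u,v}|\lesssim R^{-1/(2\kappa)+\eps}$ for every $\eps>0$.
\end{proposition}

The idea is as follows. Either a bracket of length two is nearly the largest, and we gain as on the Heisenberg group, or some large bracket is the derivative of a much smaller one. In the second case a flow leaves the region concerned within a short time $\delta$. This gains a factor $\delta^{1/2}$, and we can rescale and repeat.

Fix a basis $\cB$ of $\mathfrak n=[\mathfrak g,\mathfrak g]$ consisting of brackets, and write $\xi_I=\xi(I)$ for $\xi\in\mathfrak n^*$. For $\tau\in C_c^\infty(\mathfrak n^*)$ put
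\[
 \Op(\tau)=\int_{\mathfrak n}\hat\tau(V)\pi(\exp V)\,dV,\qquad\text{where}\quad\tau(\xi)=\int_{\mathfrak n}\hat\tau(V)e^{i\xi(V)}\,dV.
\]
This is self-adjoint if $\tau$ is real. A \emph{box} of level $\Lambda\ge1$ and fineness $\delta\in[\Lambda^{-1/2},1]$ consists of centres $|c_I|\lesssim\Lambda$ and widths $\omega_I\in[\delta\Lambda,\Lambda]$, for $I\in\cB$. A \emph{bump} on the box is a function of the variables $(\xi_I-c_I)/\omega_I$ which stays in a bounded subset of $C_c^\infty$. Since $\omega_I\ge1$, a bump satisfies
\begin{equation}\label{eq:moments}
 \int|\hat\tau(V)|(1+|V|)^n\,dV\lesssim_n1.
\end{equation}
In particular, $\|\Op(\tau)\|\lesssim1$.

\begin{lemma}\label{lem:bump}
Let $\tau$ be a bump, let $\mathcal S$ be a possibly empty set of generators, and let $w\in O(\mathcal S)$. Then
\[
 \Op(\tau)w\in O\big(\{(I-ic_I)/\omega_I:I\in\cB\}\cup\delta\mathcal S\big).
\]
\end{lemma}

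\begin{proof}
Multiplication by $\xi_I/\Lambda$ and the derivatives $\delta\Lambda\,\partial/\partial\xi_I$ preserve the class of bumps on the box. Conjugating $\Op(\tau)$ by $\pi(g)$ transforms $\tau$ by the coadjoint action. So for a generator $S$ we have $[S,\Op(\tau)]=\Op(L\tau)$ with $L$ a linear vector field, and $\delta L\tau$ is a bump.

In exponential coordinates, the right-invariant vector field defined by $I\in\cB$ is $\partial_I$ plus a vector field with polynomial coefficients vanishing at $0$. Therefore
\[
 I\Op(\tau)=\Op\Big(i\xi_I\tau+\sum_{|\alpha|\ge1,\,J\in\cB}C_{\alpha,J}\,\partial^\alpha(\xi_J\tau)\Big),
\]
with a finite sum. The sum is $\delta^{-1}$ times a bump, and $\delta^{-1}\le\delta\Lambda\le\omega_I$. Thus $\omega_I^{-1}(I-ic_I)\Op(\tau)$ is again the quantization of a bump. Iteration gives the result.
\end{proof}

Let $\chi\in C_c^\infty(-2,2)$ be real and equal to $1$ on $[-1,1]$. Put $\chi_\Lambda(\xi)=\prod_I\chi(\xi_I/\Lambda)$, and fix $0<\nu<1/10$.

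\begin{lemma}\label{lem:partition}
For large $\Lambda$ we can write $\chi_{2\Lambda}-\chi_\Lambda=\sum_{d=2}^N\sum_\tau\tau$ as follows. Put $\delta=\Lambda^{-\nu^{d-1}}$. The $d$th inner sum has $O(\delta^{-2\nu})$ terms, and each is a real bump on a box of level $\Lambda$ and fineness $\delta$ such that
\begin{enumerate}
\item $\omega_J=\delta^{2\nu}\Lambda$ and $|c_J|\gtrsim\delta^\nu\Lambda$ for some $J\in\cB$ of length $d$;
\item $c_I=0$ and $\omega_I=\delta\Lambda$ for all $I\in\cB$ of length $d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda_d=\Lambda^{1-\nu^d}$, which increases with $d$. Define
\[
 G_d=\prod_{|I|=d}\chi(\xi_I/\Lambda_d),\qquad\tilde G_d=\prod_{|I|=d}\chi(\xi_I/2\Lambda_d),\qquad F_d=(1-G_d)\tilde G_{d-1},
\]
with $\tilde G_1=1$. At any point of the support of $\chi_{2\Lambda}-\chi_\Lambda$, some $G_d$ vanishes. For the least such $d$ we have $F_d=1$. Hence
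\[
 \chi_{2\Lambda}-\chi_\Lambda=\sum_{d=2}^N(\chi_{2\Lambda}-\chi_\Lambda)\,F_d\prod_{d'>d}(1-F_{d'}).
\]
The $d$th term involves no cutoff finer than $\Lambda_{d-1}=\delta\Lambda$.

Write $1-G_d$ as a telescoping sum over $J$ of length $d$, in which the $J$th term contains the factor $1-\chi(\xi_J/\Lambda_d)$. Cut this term by a partition of unity in $\xi_J$ at scale $\delta^{2\nu}\Lambda$. There are $O(\delta^{-2\nu})$ nonzero pieces, and their centres satisfy $|c_J|\gtrsim\Lambda_d=\delta^\nu\Lambda$. Finally, multiply out each piece. The resulting terms are products of boundedly many one-variable bumps, with at least one in each variable. Such a product is a bump on the box given by its narrowest factors. Property (2) comes from the factor $\tilde G_{d-1}$.
\end{proof}

\begin{lemma}\label{lem:escape}
Consider a box from Lemma \ref{lem:partition}, and write $J=[S,A]$ with $S$ a generator. Suppose that $\omega\ge1$, $v\in O(S)$ and
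\[
 w\in O\big(\{A/\omega,\ (J-ic_J)/\omega_J\}\cup\cB/\Lambda\big).
\]
Then $|\ip{w,v}|\lesssim(\delta^{-3\nu}\omega/\Lambda)^{1/2}$.
\end{lemma}

\begin{proof}
Let $|t|\le t_0=\delta^{2\nu}$. We have
\[
 e^{-tS}(A+itc_J)e^{tS}=A-t(J-ic_J)+t^2B_t,
\]
with $B_t$ bounded in $\mathfrak n$. So $e^{tS}w\in O\big((A+itc_J)/(\omega+|t|\delta^{2\nu}\Lambda)\big)$. By Lemma \ref{lem:hilbert}(2), for every $n$,
\[
 |\ip{e^{tS}w,w}|\lesssim\min\Big(1,\ \frac{\omega}{|t|\delta^\nu\Lambda}+\delta^\nu\Big)^n.
\]
For large $n$, the integral of this over $|t|\le t_0$ is $O(\delta^{-\nu}\omega/\Lambda)$. Now apply Lemma \ref{lem:hilbert}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nil}]
We may assume that $R$ is large. Fix $0<\eps<1/(4\kappa)$, and put
\[
 \nu=\eps/5,\qquad\beta=\eps\nu^{N-1},\qquad\theta=R^{2\eps-1/\kappa}.
\]
We prove by induction on $j\ge0$ that
\begin{equation}\label{eq:ind}
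 |\ip{u,v}|\lesssim(\theta/ab)^{1/2-\eps}
\end{equation}
for every family in which $a,b\in(0,1]$, $ab\le\theta R^{j\beta}$, $v\in O(aX)$, and $u\in O(bY)$ satisfies \eqref{eq:E}. After a number of steps independent of $R$ we may take $a=b=1$. Since $\eps$ is arbitrary, this will prove the proposition.

The bound is trivial for $ab\le\theta$, which settles $j=0$. Assume it for $j$, and let $\theta<ab\le\theta R^{(j+1)\beta}$. We apply the preceding lemmas to the representation $\pi_{a,b}$ obtained by composing $\pi$ with the automorphism $X_i\mapsto aX_i$, $Y_i\mapsto bY_i$. With $\Lambda_0=R^\eps ab/\theta$, we have the strongly convergent sum
\[
 1=\Op(\chi_{\Lambda_0})+\sum_{\Lambda=\Lambda_0,2\Lambda_0,\dots}\ \sum_{d,\tau}\Op(\tau).
\]
Insert this into $\ip{u,v}$.

\emph{The first term.} By \eqref{eq:newton}, some $W\in\cN$ has $a^kb^l\ge(ab)^\kappa$. Lemma \ref{lem:bump} shows that $\Op(\chi_{\Lambda_0})v\in O(W/\omega')$ in the representation $\pi$, where
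\[
 \omega'=\Lambda_0(ab)^{-\kappa}=R^\eps\theta^{-\kappa}(\theta/ab)^{\kappa-1}\le R^{1-\eps}.
\]
By \eqref{eq:E} and Lemma \ref{lem:hilbert}(2), this term contributes $O(R^{-\infty})$.

\emph{Terms with $d=2$.} Here $\delta=\Lambda^{-\nu}$. If $J$ is a bracket of two $X$'s, then $v\in O(J)$ in $\pi_{a,b}$, while $\Op(\tau)u\in O((J-ic_J)/\omega_J)$. The contribution is $O(\Lambda^{-\infty})$ by Lemma \ref{lem:hilbert}(2). The case of two $Y$'s is symmetric.

Otherwise, up to sign, $J=[S,A]$ with $S\in X$ and $A\in Y$. By Lemma \ref{lem:bump}, we can apply Lemma \ref{lem:escape} with $w=\Op(\tau)u$ and $\omega=\delta^{-1}$. The terms of level $\Lambda$ then total
\[
 O(\delta^{-1/2-7\nu/2}\Lambda^{-1/2})=O(\Lambda^{\nu-1/2}).
\]
The sum over $\Lambda$ is $O(\Lambda_0^{\nu-1/2})$, which is within \eqref{eq:ind}.

\emph{Terms with $d\ge3$.} Write $J=[S,A]$, where $A$ is a linear combination of basis elements of length $d-1$. Suppose that $S\in X$. For any smooth unit vector $w_0$, Lemma \ref{lem:escape} applies to $w=\Op(\tau)w_0$ with $\omega=\delta\Lambda$. Hence $\|\Op(\tau)v\|\lesssim\delta^{(1-3\nu)/2}$. Lemmas \ref{lem:bump} and \ref{lem:hilbert}(1) improve this to
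\[
 \Op(\tau)v\in\delta^{1/2-2\nu}\,O(\delta aX).
\]
Since $\delta\le\Lambda_0^{-\nu^{N-1}}\le R^{-\beta}$, the inductive hypothesis applies at the scales $(\delta a,b)$. It gives
\begin{equation}\label{eq:gain}
 |\ip{u,\Op(\tau)v}|\lesssim\delta^{\eps-2\nu}(\theta/ab)^{1/2-\eps}.
\end{equation}

If $S\in Y$, we argue in the same way with $\Op(\tau)u$ at the scales $(a,\delta b)$, and must also check \eqref{eq:E}. Now $\mathrm{Ad}(g)W-W$ is a combination of brackets longer than $W$, with coefficients polynomial in $\log g$. So $\pi(g)u$ satisfies \eqref{eq:E} with polynomially growing constants. By \eqref{eq:moments} and $a,b\le1$, the vector $\Op(\tau)u$ satisfies \eqref{eq:E}. By Lemma \ref{lem:hilbert}(1), so does $\delta^{2\nu-1/2}\Op(\tau)u$. Thus \eqref{eq:gain} holds in this case too.

For given $\Lambda$ and $d$ there are $O(\delta^{-2\nu})$ terms, and $\delta^{\eps-4\nu}=\delta^\nu\le\Lambda^{-\nu^N}$. This is summable over $\Lambda$, and the induction is complete.
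\end{proof}

\section{Almost invariant functions for vector fields}\label{sec:vf}

In this section, vector fields live on $\RR^n$ and are supported in a fixed compact set, and \emph{bounded} means bounded in $C^\infty$. Functions are Schwartz functions. For $\lambda\ge1$ we put
\[
 O_\lambda(\cA)=O(\cA\cup\{\lambda^{-1}\partial_1,\dots,\lambda^{-1}\partial_n\}).
\]

\begin{lemma}\label{lem:lift}
Let $\Phi$ be a homomorphism from the free Lie algebra on $X\cup Y$ to vector fields. Suppose that $\Phi(S)$ is bounded for each generator $S$, and that $\lambda\Phi(W)$ is bounded for each bracket with $|W|>N$. Then there is an isometry $u\mapsto\tilde u$ from $L^2(\RR^n)$ into a unitary representation of $G$ with the following property. Let $\cA$ be a finite set of expressions $(A-ic)/\omega$, where $A$ is a bracket, $|A|\le N$ and $\omega\ge1$. If $u\in O_\lambda(\Phi\cA)$, then $\tilde u\in O(\cA)$.
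\end{lemma}

\begin{proof}
Identify $G$ with $\mathfrak g$, and $\mathfrak g$ with the span of the brackets of length at most $N$. Fix $\varphi\in C_c^\infty(\mathfrak g)$ of $L^2$-norm one, and put
\[
 \tilde u(V)=\varphi(V)e^{-\Phi(V)}u\in L^2(G;L^2(\RR^n)).
\]
In the left regular representation, $A$ acts as the derivative $D_A$ in the direction $V'$ determined by $\int_0^1e^{t\ad V}V'\,dt=-A$ in $\mathfrak g$. Duhamel's formula gives
\[
 D_Ae^{-\Phi(V)}=-e^{-\Phi(V)}\int_0^1e^{t\Phi(V)}\Phi(V')e^{-t\Phi(V)}\,dt=e^{-\Phi(V)}\big(\Phi(A)+E_A(V)\big).
\]
By Taylor's formula in $t$, the vector field $E_A(V)$ is an integral of conjugates by $e^{t\Phi(V)}$ of images of brackets longer than $N$. So $\lambda E_A(V)$ is bounded, together with all its $V$-derivatives, for $V\in\supp\varphi$.

A monomial in $\cA$ applied to $\tilde u$ is therefore $e^{-\Phi(V)}$ times a monomial in the operators
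\[
 (\Phi(A)-ic)/\omega+E_A(V)/\omega+D_A/\omega
\]
applied to $\varphi(V)u$. The commutator of an $E$-term with either of the other terms is again $\lambda^{-1}$ times a bounded vector field. Move the $E$-terms to the left and let the $D_A$ fall on $\varphi$. Each resulting term is bounded because $u\in O_\lambda(\Phi\cA)$.
\end{proof}

For $\lambda^{-1/3}\le\rho\le1$, let $S(\rho)$ denote the symbols $h(x,\zeta)$ supported in a fixed compact set with $|\partial^\alpha h|\lesssim\rho^{-|\alpha|}$. Put $h\op=h(x,D/\lambda)$, and let $\sigma_V(x,\zeta)=\zeta(V(x))$. An operator is \emph{negligible} if its norm between any two Sobolev spaces is $O(\lambda^{-\infty})$. We use the following standard facts \cite{Z}, in which $V$ is bounded and identities hold modulo negligible operators.
\begin{itemize}
\item[(S1)] The operators $h\op$ are uniformly bounded. Their adjoints, products and conjugates by $e^{tV}$, $|t|\le1$, are of the same form. The new symbol is supported, respectively, in the same set, in the intersection of the supports, and in the image of the support under the cotangent lift of the flow. If $h_1=1$ near $\supp h$, then multiplying $h\op$ on either side by $h_1\op$ or its adjoint leaves it unchanged.
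\item[(S2)] Both $\rho[V,h\op]$ and $\rho(Vh\op-i\lambda(\sigma_Vh)\op)$ have symbols in $S(\rho)$ supported in $\supp h$.
\item[(S3)] If $h\in S(1)$ and $|\sigma_V|\gtrsim1$ on $\supp h$, then $h\op=\lambda^{-1}Vh_1\op=\lambda^{-1}h_2\op V$, with $h_1,h_2\in S(1)$ supported in $\supp h$.
\end{itemize}

For the rest of this section the $X_i$ and $Y_j$ are bounded vector fields, $0<\mu\le1$, and $\mu^{-1}W$ is bounded for every bracket $W$ of length at least two.

\begin{proposition}\label{prop:eps}
Let $\cN$ be a finite set of brackets of length at least two, with Newton distance $\kappa$. Let $k\ge3$, $0<\rho\le1$ and $R=\lambda\mu\rho^k\ge1$. Assume either that $\rho=1$, or that every $W\in\cN$ has length $k-1$ or $k$. Let $h\in S(\rho)$ satisfy $|\sigma_W|\asymp\mu\rho^{k-|W|}$ on its support, for all $W\in\cN$. Then for $u\in O_\lambda(\rho Y)$, $v\in O_\lambda(\rho X)$ and $\eps>0$,
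\[
 |\ip{h\op u,v}|\lesssim R^{-1/(2\kappa)+\eps}.
\]
\end{proposition}

\begin{proof}
We may assume that $R$ is large. Fix a small $\eta>0$ and put $\rho'=R^{-\eta}\rho$, so that $\rho'\ge\lambda^{-1/k}$. Cut $h$ into $O(R^{\eta|\cN|})$ pieces in $S(\rho')$, on each of which every $\sigma_W/(\mu\rho^{k-|W|})$, $W\in\cN$, is within $R^{-\eta}$ of a constant. Let $h$ now denote one piece, and let $\Phi$ send the generators to $\rho'X_i$ and $\rho'Y_j$.

On $\supp h$, the function $\lambda\sigma_{\Phi(W)}$ is within $\varpi_W=R^{1-\eta|W|-\eta}\ge1$ of a constant $e_W$, with $|e_W|\asymp R^{1-\eta|W|}$. If $|W'|>|W|$, then $\lambda\Phi(W')/\varpi_W$ is bounded, because
\[
 \lambda\mu(\rho')^{|W'|}=\rho^{|W'|-k}R^{1-\eta|W'|}\le\varpi_W.
\]
The same formula shows that $\lambda\Phi(W')$ is bounded for $|W'|>N$, once $N$ is large in terms of $k$, $\cN$ and $\eta$.

By (S2), multiplying $h\op$ on the left by $(\Phi(W)-ie_W)/\varpi_W$, by $\Phi(W')/\varpi_W$ or by $\lambda^{-1}\partial_i$ gives an operator of the same kind. Also by (S2), $h\op u\in O_\lambda(\rho'Y)$. Lemma \ref{lem:lift} now turns $h\op u$ and $v$ into vectors satisfying the hypotheses of Proposition \ref{prop:nil}, with $R^{1-C\eta}$ and $\eta/2$ in place of $R$ and $\eta$. Here $C$ depends only on $\cN$. Sum over the pieces and take $\eta$ small.
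\end{proof}

To reach the endpoint, we need a form of Lemma \ref{lem:escape} with no loss. From now until the end of the section, $X$ and $Y$ are single vector fields.

\begin{lemma}\label{lem:escape2}
Let $P$ be a bounded vector field. Let $h\in S(\rho)$ be supported where $|\sigma_P|\lesssim\rho$ and $|\sigma_{[X,P]}|\gtrsim1$. If $v\in O_\lambda(X)$, then $h\op v\in\rho^{1/2}O_\lambda(\rho X)$.
\end{lemma}

\begin{proof}
Along the lifted flow of $X$, the function $\sigma_P$ has first derivative $\pm\sigma_{[X,P]}$ and bounded second derivative. So there are constants $C,t_0>0$ such that the flow moves $\supp h$ off itself for $C\rho\le|t|\le t_0$. For these $t$, the operator $h\op e^{tX}(h\op)^*$ is negligible. Lemma \ref{lem:hilbert}(3), with $w=(h\op)^*w_0$ for an arbitrary unit vector $w_0$, gives $\|h\op v\|\lesssim\rho^{1/2}$.

By (S2), any monomial in $\rho X$ and $\lambda^{-1}\partial$ applied to $h\op v$ is, up to a negligible error, a finite sum of terms $h_1\op(\rho X)^jv$ with $\supp h_1\subseteq\supp h$. The same bound applies to each.
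\end{proof}

\begin{proposition}\label{prop:two}
Let $k\ge3$. Let $h_0\in S(1)$ be supported where the symbols of $\ad_X^{k-1}Y$ and $\ad_Y^{k-1}X$ both have modulus $\gtrsim\mu$. For $u\in O_\lambda(Y)$ and $v\in O_\lambda(X)$,
\[
 |\ip{h_0\op u,v}|\lesssim(\lambda\mu)^{-1/k}.
\]
\end{proposition}

\begin{proof}
We may assume that $\rho_0=(\lambda\mu)^{-1/k}\le1$. Put $P=\mu^{-1}\ad_X^{k-2}Y$ and $Q=\mu^{-1}\ad_Y^{k-2}X$. Decompose $h_0$ dyadically, with at most two pieces $h\in S(\rho)$ for each $\rho=2^i\rho_0\le1$, $i\ge0$. We arrange that $|\sigma_P|+|\sigma_Q|\lesssim\rho$ on $\supp h$ and that, if $i\ge1$, one of $|\sigma_P|$, $|\sigma_Q|$ is comparable to $\rho$ throughout $\supp h$.

Take $h_1\in S(\rho)$ equal to $1$ near $\supp h$ and supported within a small multiple of $\rho$ of it. Then
\[
 \ip{h\op u,v}=\ip{h\op h_1\op u,\,h_1\op v}+O(\lambda^{-\infty}).
\]
Lemma \ref{lem:escape2}, applied to $(Y,Q)$ and to $(X,P)$, gives
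\[
 h_1\op u\in\rho^{1/2}O_\lambda(\rho Y),\qquad h_1\op v\in\rho^{1/2}O_\lambda(\rho X).
\]
So the piece with $i=0$ contributes $O(\rho_0)$.

Let $i\ge1$, and suppose by symmetry that $|\sigma_P|\asymp\rho$. Apply Proposition \ref{prop:eps} with $R=2^{ik}$ and $\cN=\{\ad_X^{k-2}Y,\ \ad_Y^{k-1}X\}$. The bidegrees are $(k-2,1)$ and $(1,k-1)$. Giving the first a weight slightly above $1/2$ shows that $\kappa<k/2$. The contribution is at most a constant times
\[
 \rho R^{-1/(2\kappa)+\eps}=\rho_0R^{1/k-1/(2\kappa)+\eps},
\]
which sums over $i$ to $O(\rho_0)$ when $\eps$ is small.
\end{proof}

\begin{proposition}\label{prop:one}
Let $k\ge1$. Let $h\in S(1)$ be supported where the symbol of $\ad_Y^kX$ has modulus $\gtrsim\mu$. For $u\in O_\lambda(Y)$ and $v\in O_\lambda(X)$,
\[
 |\ip{h\op u,v}|\lesssim(\lambda\mu)^{-1/(2k)}.
\]
The same holds with $\ad_X^kY$ in place of $\ad_Y^kX$.
\end{proposition}

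\begin{proof}
The last statement follows from the first by taking adjoints. Put $v_t=e^{tX}h\op u$. Lemma \ref{lem:hilbert}(3), with a small fixed $t_0$, gives
\begin{equation}\label{eq:TT}
 |\ip{h\op u,v}|^2\lesssim\int_{-t_0}^{t_0}|\ip{h\op u,v_t}|\,dt.
\end{equation}
We have $v_t\in O_\lambda(Y^t)$, where
\[
 Y^t=e^{tX}Ye^{-tX}=Y+t\mu V_t,\qquad V_t=\mu^{-1}[X,Y]+O(t)\ \text{ in }C^\infty.
\]

If $k=1$, then $|\sigma_{V_t}|\gtrsim1$ on $\supp h$. By (S3), up to an error $O(\lambda^{-\infty})$,
\[
 \ip{h\op u,v_t}=(\lambda\mu t)^{-1}\ip{(Y^t-Y)h_1\op u,\,v_t}.
\]
Move $Y^t$ onto $v_t$ and commute $Y$ onto $u$. This leaves inner products of the original kind. Doing this twice bounds the integrand of \eqref{eq:TT} by $(1+\lambda\mu|t|)^{-2}+O(\lambda^{-\infty})$, so the integral is $O((\lambda\mu)^{-1})$.

If $k\ge2$, consider the pair $(Y^t,Y)$, with $|t|\mu$ in the role of $\mu$. We have
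\[
 \ad_Y^{k-1}Y^t=-t\ad_Y^kX+O(t^2\mu),\qquad\ad_{Y^t}^{k-1}Y=t\ad_Y^kX+O(t^2\mu).
\]
The integrand is therefore $O((\lambda\mu|t|)^{-1/k})$. This follows from the case already proved if $k=2$, and from Proposition \ref{prop:two} if $k\ge3$. The integral is $O((\lambda\mu)^{-1/k})$, as required.
\end{proof}

\section{Products of longitudinal operators}\label{sec:products}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply a partition of unity to \eqref{eq:radon}. The product becomes a finite sum of operators $g_*T$, where $g_*f=f\circ g^{-1}$ and
\[
 \ip{Tf,f'}=\iint\psi(t,y)f(y)\overline{f'(\Gamma_ty)}\,dt\,dy.
\]
Here $\psi$ has small support, on which the step is at most $m$. Since $g$ preserves $\cF$, it suffices to estimate $T$. In a foliation chart for $\cF$, each $\Gamma_t$ preserves the plaques. So we may work on one plaque, treating the transverse coordinate as a parameter in a compact set. All the estimates below are uniform in it.

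Let $P_\lambda$, $\lambda=1,2,4,\dots$, be Littlewood--Paley operators on the plaque. Since $T$ is an average of weighted compositions with diffeomorphisms, non-stationary phase gives
\begin{equation}\label{eq:offdiag}
 \|P_\lambda TP_{\lambda'}\|=O(\max(\lambda,\lambda')^{-\infty})\quad\text{unless }\lambda\asymp\lambda'.
\end{equation}
By almost orthogonality, it is enough to show that $\|P_\lambda TP_{\lambda'}\|\lesssim\lambda^{-1/(2(m-1))}$ for large $\lambda\asymp\lambda'$.

For unit vectors $f,f'$, put
\[
 u=\psi(t,y)\,(P_{\lambda'}f)(y),\qquad v=\tilde\psi(t,y)\,(P_\lambda f')(\Gamma_ty),
\]
where $\tilde\psi$ is a cutoff equal to $1$ near $\supp\psi$. Cut off the vector fields \eqref{eq:frames} outside a neighbourhood of $\supp\tilde\psi$. Then $u\in O_\lambda(Y)$ and $v\in O_\lambda(X)$, and we must bound $\ip{u,v}$. Up to $O(\lambda^{-\infty})$, the function $u$ is a finite sum of terms $h\op u$, where $h\in S(1)$ is supported as near as we like to a point over $\supp\psi$ with $\zeta\ne0$. By Lemma \ref{lem:step}, some bracket $W$ of length at most $m$ has $\sigma_W\ne0$ at that point. There are three cases.

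If $|W|=1$, then $\ip{h\op u,v}=O(\lambda^{-\infty})$ by repeated use of (S3). Otherwise the bidegree $(k,l)$ of $W$ has $k,l\ge1$, since the $X_i$ commute and the $Y_j$ commute.

If $\max(k,l)\le m-2$, apply Proposition \ref{prop:eps} with $\rho=\mu=1$ and $\cN=\{W\}$. It gives the bound $\lambda^{-1/(2(m-2))+\eps}$, which is more than enough.

In the remaining case the bidegree is $(m-1,1)$ or $(1,m-1)$, say the former. Then $W=\pm\ad_{X_{i_1}}\cdots\ad_{X_{i_{m-1}}}Y_j$, and this expression is symmetric in the $X_i$. By polarization, some constant linear combination $X'$ of the $X_i$ makes the symbol of $\ad_{X'}^{m-1}Y_j$ nonzero at our point. Proposition \ref{prop:one} gives the bound $\lambda^{-1/(2(m-1))}$. This proves the Sobolev estimate.

Now let $M_\eps$ be a compactly supported mollifier along the plaques. The estimate implies that $M_\eps T\to T$ in norm. Each $M_\eps T$ has a smooth compactly supported kernel along the plaques, so $g_*M_\eps T\in\Sm(\cF)$. Hence $K_1\cdots K_r\in\Cs(\cF)$.

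Finally, if all chains have finite step, then the step is bounded on compact sets by Lemma \ref{lem:step}. The inclusion \eqref{eq:incl} follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:when}]
For a constant chain we can take every $g_j$ to be the identity, so (2) follows from upper semicontinuity. For $r=2$ we have $\cF_j^z=g_2^*\cF_j$ for both $j$. The step of a chain is then the ordinary step of the pair at $x_1$.

For general $r$, let $\mathcal M_j$ be the module of compactly supported vector fields generated by brackets of fields tangent to $\cF_1,\dots,\cF_j$. We show that every chain has finite step whenever all the $\mathcal M_j$ are locally finitely generated. A locally finitely generated module which is closed under brackets is preserved by the flows of its elements \cite[\S1.2]{AS}. So $g_j$ preserves both $\mathcal M_j$ and $\cF_j$. By induction on $j$, the foliations $(g_{i+1}\cdots g_j)^*\cF_i$, $i\le j$, generate the module $g_j^*\mathcal M_j=\mathcal M_j$. The case $j=r$ is the claim.

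For a locally homogeneous family, each $\mathcal M_j$ is the module of sections of a subbundle. For a real-analytic family, the ring of analytic germs at a point is Noetherian, so finitely many brackets of analytic frames generate all the others there. The finitely many relations expressing their brackets with the frames hold on one neighbourhood. They therefore generate $\mathcal M_j$ on that neighbourhood. This proves (1). Part (3) is the following example.
\end{proof}

\begin{example}\label{ex:torus}
Choose a smooth $\vartheta:\RR\to\RR$ with $\vartheta(x+\pi)=\vartheta(x)+\pi$ which takes each of the values $0$, $\pi/4$, $\pi/2$ on some interval. Define $2\pi$-periodic functions by $f_1'=\cos\vartheta$, $f_2=0$ and $f_3'=\sin\vartheta$. Let $\cF_j$ be the fibration of $(\RR/2\pi\mathbb Z)^2$ by the circles on which $y-f_j(x)$ is constant. The three tangent lines span every tangent plane, but any two of the $f_j$ differ by a constant on some interval.

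Given $j_1,\dots,j_n$, choose nonzero real smooth functions $\varphi_0,\dots,\varphi_n$ of $x$ such that $f_{j_i}-f_{j_{i+1}}$ is constant on $\supp\varphi_i$ for $0<i<n$. Define $K_i\in\Sm(\cF_{j_i})$ by
\[
 K_iu(x,y)=\varphi_{i-1}(x)\int\varphi_i(x')\,u\big(x',\,y-f_{j_i}(x)+f_{j_i}(x')\big)\,dx'.
\]
On the subspace of functions $e^{i\ell y}w(x)$, each $K_i$ has rank one. The product has norm
\[
 \|\varphi_0\|\,\|\varphi_n\|\prod_{0<i<n}\Big|\int\varphi_i^2\,e^{\sqrt{-1}\,\ell(f_{j_i}-f_{j_{i+1}})}\,dx\Big|=\|\varphi_0\|\,\|\varphi_n\|\prod_{0<i<n}\|\varphi_i\|^2
\]
there. This is independent of $\ell\in\mathbb Z$, so the product is not compact.
\end{example}

\begin{example}
On the flag manifold of a complex semisimple group, let $\cF_S$ be the fibration associated to a set $S$ of simple roots, as in \cite{Y2}. Suppose that the positive roots spanned by $S_1\cup S_2$ have maximal height $m\ge2$. Then every element of $\Sm(\cF_{S_1})\Sm(\cF_{S_2})$ gains $1/(2(m-1))$ derivatives along $\cF_{S_1\cup S_2}$. For the two fibrations of the flag manifold of $\mathrm{SL}(3,\mathbb C)$, the gain is half a derivative.
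\end{example}

\section{Sharpness}\label{sec:sharp}

Our lower bounds come from a single construction. Its first half is the usual argument for privileged coordinates \cite{Be}.

\begin{lemma}\label{lem:test}
Let $p,q$ be submersions defined near a point $z$ of a manifold $Z$. Suppose that their fibres are $d$-dimensional, with commuting frames $X$ and $Y$ respectively. Let $0<\alpha\le\beta<1$, and give bidegree $(k,l)$ the weight $\alpha k+\beta l$. Suppose that $\xi\in T_z^*Z\setminus0$ annihilates every bracket of weight less than $1$. Then there is a function $f$ with $d(f\circ p)_z=\xi$ and the following property. For every $\eps>0$ there are open sets $\Omega$, shrinking to $z$ as $\lambda\to\infty$, such that
\[
 |f|\lesssim\lambda^{-1}\text{ on }p\Omega,\qquad|\Omega|\gtrsim\lambda^{-d(\alpha+\beta)/2-\eps}\,|p\Omega|^{1/2}|q\Omega|^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose brackets $W_1,\dots,W_e$ of weight less than $1$ such that, for each $w<1$, those of weight at most $w$ form a basis at $z$ for the span of all brackets of weight at most $w$. Since $\alpha$ is the least weight, we may take the first $d$ to be the $X_i$. The points $e^{t_1W_1}\circ\dots\circ e^{t_eW_e}(z)$ form a submanifold which is locally a union of $p$-fibres, and $\xi$ annihilates its tangent space at $z$. Choose $f$ so that $F=f\circ p$ vanishes on this submanifold and $dF_z=\xi$. Then $(W_e^{n_e}\cdots W_1^{n_1}F)(z)=0$ for all exponents, where vector fields now act as derivations.

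We claim that $(A_1\cdots A_nF)(z)=0$ for all brackets $A_i$ of total weight less than $1$. By induction on $n$, this expression is symmetric in the $A_i$. The leftmost factor enters only through its value at $z$, so it can be replaced by a combination of $W_i$ of no larger weight. Doing this for each factor in turn and reordering proves the claim.

Let $\Omega_0$ be the ball of radius $\lambda^{-1}$ about $z$. Let $\Omega_{j+1}$ be the union of the images of $\Omega_j$ under the maps $e^{\lambda^{-\alpha}t\cdot X}$ and $e^{\lambda^{-\beta}t\cdot Y}$, for $t\in[-1,1]^d$. For fixed $L$, the claim and Taylor's formula give $|F|\lesssim\lambda^{-1}$ on $\Omega_L$. Since $|\Omega_L|/|\Omega_0|\lesssim\lambda^{\dim Z}$, some $j<L$ has $|\Omega_{j+1}|\lesssim\lambda^{(\dim Z)/L}|\Omega_j|$. By Fubini's theorem,
\[
 |\Omega_{j+1}|\gtrsim\lambda^{-d\alpha}|p\Omega_j|,\qquad|\Omega_{j+1}|\gtrsim\lambda^{-d\beta}|q\Omega_j|.
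\]
Take $\Omega=\Omega_j$, with $L$ large.
\end{proof}

We combine this with the fractional Hardy inequality $\||x|^{-s}w\|_{L^2(\RR)}\lesssim\|w\|_{H^s(\RR)}$, valid for $0<s<1/2$. Suppose that $T$ gains $s<1/2$ derivatives along $\cF$, and that $df|_{T\cF}\ne0$. Using $f$ as a leaf coordinate, we obtain locally
\begin{equation}\label{eq:hardy}
 |\ip{T1_{E'},1_E}|\lesssim\lambda^{-s}|E|^{1/2}|E'|^{1/2}\qquad\text{if }|f|\lesssim\lambda^{-1}\text{ on }E.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $z$ have infinite step. By Lemma \ref{lem:step}, some covector $\xi$ at $z$ annihilates all brackets of the fields \eqref{eq:frames}, but not $\RR^D\oplus T\cF$. Apply Lemma \ref{lem:test} with any small $\alpha=\beta$, and note that $df|_{T\cF}\ne0$. Choose nonnegative kernels which are positive at the $\gamma_j$. Then \eqref{eq:radon} gives $\ip{K_1\cdots K_r1_{q\Omega},1_{p\Omega}}\gtrsim|\Omega|$. By \eqref{eq:hardy}, a gain of $s\in(0,1/2)$ forces $s\le D\alpha+\eps$. This is false for small $\alpha$ and $\eps$.
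\end{proof}

Now let $T\cF=T\cX$ and $\dim\cX\ge3$. Let $\cF_1,\cF_2$ be one-dimensional, spanned near $x$ by vector fields $X,Y$ which satisfy H\"ormander's condition. For a nonzero covector $\xi$ at $x$ annihilating $X$ and $Y$, let $\kappa(\xi)$ be the Newton distance of the set of brackets on which $\xi$ does not vanish. A Newton polygon has finitely many vertices, so $\kappa(\xi)$ is realized by a finite set of brackets. Hence it is upper semicontinuous in $\xi$, and it has a maximum $\kappa_x$.

\begin{theorem}\label{thm:lines}
If $s<1/(2\kappa_x)$, then $K_1K_2$ gains $s$ derivatives whenever both kernels are supported near enough to the unit arrow at $x$. If $\kappa_x>1$ and $s>1/(2\kappa_x)$, then this fails for some kernels with arbitrarily small support.
\end{theorem}

\begin{proof}
For the first statement, repeat the proof of Theorem \ref{thm:main} on $\cX$ itself, with $u=K_2P_{\lambda'}f\in O_\lambda(Y)$ and $v=K_1^*P_\lambda f'\in O_\lambda(X)$. Near a covector which does not annihilate both $X$ and $Y$, use (S3). Near any other covector $\xi$, use Proposition \ref{prop:eps} with $\rho=\mu=1$ and a finite set $\cN$ realizing $\kappa(\xi)$.

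For the second, we may assume that $s<1/2$. Let $\kappa(\xi)=\kappa_x$. A supporting line to the Newton polygon at $(\kappa_x,\kappa_x)$ gives $\alpha,\beta\ge0$ with $\alpha+\beta=1/\kappa_x$, such that $\xi$ annihilates all brackets of weight less than $1$. Increase $\alpha$ and $\beta$ slightly, so that both are positive and $\alpha+\beta<2s$. By \eqref{eq:offdiag}, a product and its adjoint have the same gain, so we may assume that $\alpha\le\beta$.

Apply Lemma \ref{lem:test} to the local quotient maps $p,q$ of $\cF_1,\cF_2$. Put $E=p^{-1}p\Omega$ and $E'=q^{-1}q\Omega$, inside a fixed small chart. If the kernels are nonnegative, and positive at the unit arrow, then $K_1^*1_E\gtrsim1$ and $K_21_{E'}\gtrsim1$ on $\Omega$. So $\ip{K_1K_21_{E'},1_E}\gtrsim|\Omega|$. By \eqref{eq:hardy}, a gain of $s$ would force $s\le(\alpha+\beta)/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
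Let $m\ge3$. Take the filiform Lie algebra with basis $X,Y,\ad_XY,\dots,\ad_X^{m-1}Y$, in which all other basic brackets vanish. The left-invariant fields $X$ and $Y$ span a locally homogeneous pair of foliations of step $m$ on the corresponding group. The covector dual to $\ad_X^{m-1}Y$ is nonzero only on brackets of bidegree $(m-1,1)$, so $\kappa_x=m-1$. The proof of Theorem \ref{thm:lines} shows that nonnegative kernels which are positive at a unit arrow gain no more than $1/(2(m-1))$ derivatives. The case $m=2$ is Example \ref{ex:SO3} below.
\end{proof}

\begin{remark}
We leave two questions open. One is whether $s=1/(2\kappa_x)$ is always attained in Theorem \ref{thm:lines}. The other is to characterize the bare inclusion \eqref{eq:incl} when there are chains of infinite step. For two fibrations as in Example \ref{ex:torus}, the inclusion amounts to the condition that $\int\varphi\,e^{i\ell(f_1-f_2)}\,dx\to0$ for every smooth $\varphi$. This holds if $f_1'\ne f_2'$ almost everywhere, even when $f_1-f_2$ is flat at some point. So finite step is necessary for a Sobolev gain, but not for compactness.
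\end{remark}

\section{The rate of essential orthogonality}\label{sec:groups}

Let $\mathsf K$ be a compact connected Lie group with closed connected subgroups $\mathsf K_1$ and $\mathsf K_2$. For an irreducible representation $\sigma$ of $\mathsf K$ on $V^\sigma$, let $|\sigma|^2$ be its Casimir eigenvalue. For $\pi_j\in\hat{\mathsf K}_j$, let $\ip{V^\sigma_{\pi_1},V^\sigma_{\pi_2}}$ be the largest inner product of vectors of norm at most one in the two isotypical subspaces. Yuncken \cite{Y2} showed that this tends to zero as $|\sigma|\to\infty$ when the subgroups generate $\mathsf K$.

\begin{theorem}\label{thm:groups}
Suppose that $\mathfrak k$ is spanned by brackets of length at most $m$ of elements of $\mathfrak k_1\cup\mathfrak k_2$, where $m\ge2$. For any $\pi_1,\pi_2$ there is a constant $C$ such that, for all $\sigma\in\hat{\mathsf K}$,
\[
 \ip{V^\sigma_{\pi_1},V^\sigma_{\pi_2}}\le C(1+|\sigma|)^{-1/(2(m-1))}.
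\]
\end{theorem}

\begin{proof}
As observed in \cite{Y2}, the isotypical projection $p_{\pi_j}$ in the left regular representation on $L^2\mathsf K$ is longitudinally smoothing along the cosets of $\mathsf K_j$. Every chain for this pair of fibrations has step at most $m$. By Theorem \ref{thm:main}, the operator $(1+\Delta)^{1/(4(m-1))}p_{\pi_1}p_{\pi_2}$ is bounded, where $\Delta$ is the Casimir operator. On the $\sigma$-isotypical part of $L^2\mathsf K$, its norm is $(1+|\sigma|^2)^{1/(4(m-1))}\ip{V^\sigma_{\pi_1},V^\sigma_{\pi_2}}$.
\end{proof}

\begin{example}\label{ex:SO3}
Let $\mathsf K=\mathrm{SO}(3)$, and let $\mathsf K_1,\mathsf K_2$ be the rotation groups about two orthogonal axes, so that $m=2$. Take $\pi_1$ and $\pi_2$ trivial. In the representation of dimension $2n+1$, the inner product is the absolute value at $0$ of the $n$th Legendre polynomial. For even $n$ this is comparable to $n^{-1/2}$. Thus $p_{\pi_1}p_{\pi_2}$ gains exactly half a derivative, and the exponent $1/2$ is optimal in both Theorem \ref{thm:main} and Theorem \ref{thm:groups}.
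\end{example}

\end{document}
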